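# The dynamical $r$-matrix of Hitchin's systems on Schottky curves, by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove Enriquez's $r$-matrix formula for Hitchin's systems on Schottky curves, together with the dynamical Yang–Baxter equation, by summing one partial fraction identity over the Schottky group.*

## Introduction.

Hitchin's systems ([H]) live on cotangent bundles of moduli spaces of $G$-bundles over a curve. When the curve is uniformised by a Schottky group $\Gamma$, their Lax operator is a Poincaré series of the kind used by Bernard ([B]). Enriquez showed in [E] that its Poisson brackets are governed by a dynamical $r$-matrix, which is another such series. His proof compares the monodromies and poles of the two sides, expands their difference in a basis supplied by the Riemann–Roch theorem, and computes the coefficients by double contour integrals. A dynamical Yang–Baxter equation (DYBE) is then inferred from the Jacobi identity.

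Analogous results are known in other coordinates on the moduli space. Felder ([Fe]) and Abedin ([A]) use loop groups. Dolgushev ([D]) and Bertola ([Be]) use Tyurin parameters, for $G=GL_n$. In these works the $r$-matrix is a Cauchy kernel, obtained from the function theory of the curve.

Here we compute with the series themselves. The Lax operator moves every holonomy $g_\gamma$ by an infinitesimal gauge transformation (Lemma 2). Once this is known, the DYBE is the identity
$$\frac1{(x-u)(y-u)}=\frac1{x-y}\Big(\frac1{y-u}-\frac1{x-u}\Big),\tag{$*$}$$
summed as $x$ and $y$ run over two orbits of $\Gamma$ (Lemma 3). The $r$-matrix formula follows by evaluating at finitely many points $u$. The proof needs no study of poles, no contour integral, and no dimension count or uniqueness theorem for forms on the curve.

We obtain the formula at every point where the series in its statement converge absolutely. This replaces the inequality on multipliers assumed in [E], which is there to ensure convergence but does not always do so (Section 2, Remark 1).

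Several ingredients are borrowed. Averaging the rational $r$-matrix over a group is an idea of Reshetikhin and Faddeev ([RF]), who applied it to lattices; see [S] for the dynamical elliptic case. Lemma 2, for the generators of $\Gamma$, amounts to two formulas of [E]. Treating the components of the Lax operator as vector fields is standard, and is done in [A]. The estimate in Lemma 1(a) is of Burnside's type ([Bu]). What we add is the termwise derivation of Lemma 3, and the estimate of Lemma 1(b) that justifies it.

## 1. The phase space.

Let $G$ be a complex reductive group, written as a matrix group, with Lie algebra $\mathfrak g$. Identify $\mathfrak g^*$ with $\mathfrak g$ by a nondegenerate invariant symmetric form $\langle\,,\rangle$, and put $P=\sum_\alpha e^\alpha\otimes e_\alpha$ for dual bases. Superscripts in parentheses denote tensor factors.

Left translations identify $T^*G^l$ with $G^l\times\mathfrak g^l$, with coordinates $(g_i,\xi_i)$. As in [E], the sign of the canonical bracket is fixed by $\{g_i^{(1)},\xi_j^{(2)}\}=\delta_{ij}\,g_i^{(1)}P$.

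Let $X=(X_i)$ be a holomorphic map from an open subset of $G^l$ to $\mathfrak g^l$. It defines a vector field $\partial_X$, by $\partial_Xg_i=g_iX_i$, and a fibrewise linear function $H_X=\sum_i\langle\xi_i,X_i\rangle$. We have $\{\phi,H_X\}=\partial_X\phi$ for functions $\phi$ of $(g_i)$, and
$$\{H_X,H_Y\}=-\sum_{i=1}^l\big\langle\xi_i,\ \partial_XY_i-\partial_YX_i+[X_i,Y_i]\big\rangle.\tag{1}$$
Indeed, the left side is fibrewise linear, the Jacobi identity shows that its vector field is $-[\partial_X,\partial_Y]$, and $\partial_X\partial_Yg_i=g_i(X_iY_i+\partial_XY_i)$.

## 2. Poincaré series.

Let $D_i,D'_i$ $(1\le i\le l)$ be open discs in $\mathbf C$ with disjoint closures. Let $\gamma_i\in SL(2,\mathbf C)$ map the exterior of $D_i$ onto $D'_i$. Let $\Gamma$ be the group generated by the $\gamma_i$, and $\Omega\ni\infty$ the complement of its limit set. We use three classical facts ([Fo]):

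- $\Gamma$ is free on the $\gamma_i$.
- The point $\gamma\infty$ lies in $D'_i$ if the reduced word of $\gamma$ begins with $\gamma_i$, and in $D_i$ if it begins with $\gamma_i^{-1}$.
- No orbit of $\Gamma$ accumulates at a point of $\Omega$.

A point $(g_i)\in G^l$ gives a homomorphism $\gamma\mapsto g_\gamma$ with $g_{\gamma_i}=g_i$, hence a $G$-bundle on $\Omega/\Gamma$ trivialised at $\infty$. Put $A_\gamma=\operatorname{Ad}g_\gamma$ and $p_i=\gamma_i^{-1}\infty$. Throughout, $z,w\in\Omega$ are such that $z,w,\infty$ lie in three distinct orbits. With the differentials $dz,dw$ omitted, the Lax operator and $r$-matrices of [E] are
$$\xi(z)=\sum_{\gamma\in\Gamma}\sum_{i=1}^l\frac{\gamma'(z)}{\gamma z-p_i}\,A_\gamma^{-1}\xi_i,\tag{2}$$
$$r(z,w)=\sum_{\gamma\in\Gamma}\frac{\gamma'(z)}{\gamma z-w}\,A_\gamma^{(2)}P,\qquad s(z,w)=-r(w,z)^{(21)}.\tag{3}$$

Let $\rho$ be the least distance between two of the discs, and $c_\gamma$ the lower left entry of $\gamma$. Fix a submultiplicative norm on $\operatorname{End}\mathfrak g$. Set $\kappa_\gamma=|\rho c_\gamma|^{-2}$ for $\gamma\ne1$, $\kappa_1=1$, and
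$$m_\gamma=\kappa_\gamma\|A_\gamma\|,\qquad U=\Big\{(g_i)\in G^l:\ \sum_{\gamma\in\Gamma} m_\gamma<\infty\Big\}.$$

**Lemma 1.**

*(a) The series (3) converge absolutely if and only if $(g_i)\in U$. The set $U$ is open, and (2), (3) converge absolutely and locally uniformly over it. It contains all points where $\sum_i\kappa_{\gamma_i}(\|\operatorname{Ad}g_i\|+\|\operatorname{Ad}g_i^{-1}\|)<1$.*

*(b) For $(g_i)\in U$ and $a,b\in\mathfrak g$, the following family is absolutely summable over $\Gamma\times\Gamma$:*
$$T_{\gamma,\delta}=\frac{\gamma'(z)\,\delta'(w)}{\gamma z-\delta w}\,[A_\gamma a,A_\delta b].$$

**Proof.** For $\gamma,\delta\neq1$, matrix multiplication gives $c_{\gamma\delta}=c_\gamma c_\delta\,(\delta\infty-\gamma^{-1}\infty)$. If there is no cancellation in the word $\gamma\delta$, the points $\delta\infty$ and $\gamma^{-1}\infty$ lie in different discs. Also $c_{\gamma^{-1}}=-c_\gamma$. Hence
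$$\kappa_{\gamma^{-1}}=\kappa_\gamma,\qquad \kappa_{\gamma\delta}\le\kappa_\gamma\kappa_\delta\quad\text{if there is no cancellation in }\gamma\delta.\tag{4}$$
Next, $\gamma'(z)=c_\gamma^{-2}(z-\gamma^{-1}\infty)^{-2}$ for $\gamma\ne1$. Since orbits do not accumulate in $\Omega$, for each finite $u\in\Omega-\Gamma z$ we have
$$|\gamma'(z)|\asymp\kappa_\gamma,\qquad|\gamma z-u|\asymp1.\tag{5}$$
Here $\asymp$ means that the ratio lies between two positive constants, independent of $\gamma$ and locally uniform in $z,u$. The same holds with $w$ in place of $z$.

(a) By (5), the terms of (3) have norm $\asymp m_\gamma$, and those of (2) are $O(m_{\gamma^{-1}})$. Let $S_n$ be the sum of the $m_\gamma$ over words of length $n$. It is continuous on $G^l$, and $S_{n+k}\le S_nS_k$ by (4). So if $S_N<1$ at a point, for some $N\ge1$, then $S_n$ decays geometrically, uniformly near that point. Such an $N$ exists at every point of $U$. The last assertion is the case $N=1$.

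(b) Write $\gamma=\pi\sigma$ and $\delta=\pi\tau$, where $\pi$ is the longest common beginning of the two words. Put $\eta=\delta^{-1}\gamma=\tau^{-1}\sigma$. There is no cancellation in $\pi\sigma$, $\pi\tau$ or $\tau^{-1}\sigma$. The Möbius identity $(\delta x-\delta w)^2=\delta'(x)\delta'(w)(x-w)^2$ at $x=\eta z$, followed by (5) and (4), gives
$$\Big(\frac{\gamma'(z)\delta'(w)}{\gamma z-\delta w}\Big)^2=\frac{\gamma'(z)\,\delta'(w)\,\eta'(z)}{(\eta z-w)^2}=O(\kappa_\gamma\kappa_\delta\kappa_\eta)=O\big((\kappa_\pi\kappa_\sigma\kappa_\tau)^2\big).$$
As $[A_\gamma a,A_\delta b]=A_\pi[A_\sigma a,A_\tau b]$, we get $T_{\gamma,\delta}=O(m_\pi m_\sigma m_\tau)$. The triple $(\pi,\sigma,\tau)$ determines $(\gamma,\delta)$, so $\sum\|T_{\gamma,\delta}\|$ is at most a constant times $(\sum m_\gamma)^3$. ∎

From now on $(g_i)\in U$. By Weierstrass's theorem, the series may be differentiated termwise along $U$.

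*Remarks.* These are not used in the sequel.

1) The hypothesis in [E] is
$$\sum_i|q_i|\big(\|\operatorname{Ad}g_i\|+\|\operatorname{Ad}g_i^{-1}\|\big)<1,$$
where $q_i$ is the multiplier of $\gamma_i$. Convergence is deduced there from the bound $|\gamma'(z)|\le C|q_{i_1}\cdots q_{i_n}|$ for $\gamma=\gamma_{i_1}^{\pm1}\cdots\gamma_{i_n}^{\pm1}$. Whenever this bound holds, (5) shows that the domain of [E] lies in $U$.

The bound can fail, however, and so can convergence. Take the discs of radius $1/3$ about $0,10,11,1$, and
$$\gamma_1z=10-\frac1{9z},\qquad\gamma_2z=1-\frac1{9(z-11)},\qquad g_1=g_2=\operatorname{diag}(4,1/4)\in SL_2 .$$
The squared traces of $\gamma_1,\gamma_2,\gamma_1\gamma_2$ are $900,900,121$. Since $\operatorname{tr}^2=q+2+q^{-1}$, we have $0<q_i<1/897$. The operator norms $\|\operatorname{Ad}g_i^{\pm1}\|$ equal $16$, so the hypothesis holds. But $\gamma_1\gamma_2$ has multiplier greater than $1/119$, and $A_{\gamma_1\gamma_2}$ has the eigenvalue $256$. The terms of (3) indexed by $(\gamma_1\gamma_2)^n$ are therefore unbounded.

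Nothing is lost by working over $U$: by Lemma 1(a), the families (3) are not summable anywhere else.

2) The form $\xi(z)dz$ is the Higgs field attached to the covector $(g_i,\xi_i)$. Indeed, reindexing (2) gives $\xi(\delta z)\delta'(z)=A_\delta\xi(z)$. The term $(\gamma,i)$ has simple poles with opposite residues at $\gamma^{-1}p_i$ and $\gamma^{-1}\infty$. The circle $\partial D_j$ separates these points only if $\gamma=1$ and $i=j$, so the period along $\partial D_j$ is $2\pi\sqrt{-1}\,\xi_j$.

## 3. The $r$-matrix formula.

The main result of [E] is the following.

**Proposition.** *On $T^*U$,*
$$\{\xi(z)^{(1)},\xi(w)^{(2)}\}=[r(z,w),\xi(w)^{(2)}]+[s(z,w),\xi(z)^{(1)}].\tag{6}$$

For $a\in\mathfrak g$ and finite $u\in\Omega-\Gamma z$, put
$$F_{z,a}(u)=\sum_{\gamma\in\Gamma}\frac{\gamma'(z)}{\gamma z-u}\,A_\gamma a .$$
This is $r(z,u)$ with its first factor contracted against $a$, and it converges over $U$ in the same way. By invariance of the form, (2) reads
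$$\langle a,\xi(z)\rangle=\sum_i\langle\xi_i,F_{z,a}(p_i)\rangle.\tag{7}$$
Thus $\langle a,\xi(z)\rangle=H_X$ with $X_i=F_{z,a}(p_i)$. Write $\partial_{z,a}$ for the corresponding vector field $\partial_X$.

**Lemma 2.** *For all $\delta\in\Gamma$ and $v\in\Gamma w$,*
$$\partial_{z,a}\,g_\delta=g_\delta\,F_{z,a}(v)-F_{z,a}(\delta v)\,g_\delta.\tag{8}$$

**Proof.** We drop the indices $z,a$. The Möbius map $x\mapsto\gamma_ix-\gamma_iv$ is a constant multiple of $(x-v)/(x-p_i)$, so
$$\frac{\gamma_i'(x)}{\gamma_ix-\gamma_iv}=\frac1{x-v}-\frac1{x-p_i}.$$
Replace $\gamma$ by $\gamma_i\gamma$ in the series for $F(\gamma_iv)$, and apply this with $x=\gamma z$. The result is
$$F(\gamma_iv)=g_i\big(F(v)-F(p_i)\big)g_i^{-1}.$$
Since $\partial g_i=g_iF(p_i)$, this is (8) for $\delta=\gamma_i$.

If (8) holds for $\delta$ and $\epsilon$ and all $v$, it holds for $\delta\epsilon$ and $\delta^{-1}$, because
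$$\partial(g_\delta g_\epsilon)=\big(g_\delta F(\epsilon v)-F(\delta\epsilon v)g_\delta\big)g_\epsilon+g_\delta\big(g_\epsilon F(v)-F(\epsilon v)g_\epsilon\big),$$
$$\partial(g_\delta^{-1})=-g_\delta^{-1}\big(g_\delta F(\delta^{-1}v)-F(v)g_\delta\big)g_\delta^{-1}.$$
So it holds on all of $\Gamma$. ∎

**Lemma 3.** *Let $a,b\in\mathfrak g$, and put $\tilde a=[F_{w,b}(z),a]$ and $\tilde b=[F_{z,a}(w),b]$. For finite $u\in\Omega-(\Gamma z\cup\Gamma w)$,*
$$\partial_{z,a}F_{w,b}(u)-\partial_{w,b}F_{z,a}(u)+[F_{z,a}(u),F_{w,b}(u)]=F_{w,\tilde b}(u)-F_{z,\tilde a}(u).\tag{9}$$

**Proof.** Lemma 2 with $v=w$ gives $\partial_{z,a}(A_\delta b)=A_\delta\tilde b-[F_{z,a}(\delta w),A_\delta b]$. Multiply by $\delta'(w)/(\delta w-u)$, sum over $\delta$, and expand $F_{z,a}(\delta w)$:
$$\partial_{z,a}F_{w,b}(u)=F_{w,\tilde b}(u)-\sum_{\gamma,\delta}\frac{T_{\gamma,\delta}}{\delta w-u}.$$
Exchanging $(z,a,\gamma)$ with $(w,b,\delta)$ leaves $T_{\gamma,\delta}$ unchanged, so
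$$\partial_{w,b}F_{z,a}(u)=F_{z,\tilde a}(u)-\sum_{\gamma,\delta}\frac{T_{\gamma,\delta}}{\gamma z-u}.$$
Finally, $(*)$ with $x=\gamma z$ and $y=\delta w$ gives
$$[F_{z,a}(u),F_{w,b}(u)]=\sum_{\gamma,\delta}\frac{T_{\gamma,\delta}}{\delta w-u}-\sum_{\gamma,\delta}\frac{T_{\gamma,\delta}}{\gamma z-u}.$$
The double sums converge absolutely by Lemma 1(b) and (5), so the order of summation is immaterial. They cancel in the left side of (9). ∎

**Proof of the Proposition.** Put $u=p_i$ in (9), pair with $\xi_i$, and sum over $i$. By (1) and (7),
$$\begin{aligned}\{\langle a,\xi(z)\rangle,\langle b,\xi(w)\rangle\}&=-\langle\tilde b,\xi(w)\rangle+\langle\tilde a,\xi(z)\rangle\\&=\langle b,[F_{z,a}(w),\xi(w)]\rangle-\langle a,[F_{w,b}(z),\xi(z)]\rangle.\end{aligned}\tag{10}$$
Since $s(z,w)=-r(w,z)^{(21)}$, this is (6) paired with $a\otimes b$. ∎

*Remark.* Let $f,h$ be invariant polynomials on $\mathfrak g$. At a given point of $T^*U$, the bracket $\{f(\xi(z)),h(\xi(w))\}$ is the value of (10) for $a=\nabla f(\xi(z))$ and $b=\nabla h(\xi(w))$. These elements commute with $\xi(z)$ and $\xi(w)$ respectively, so both terms vanish. Thus Hitchin's Hamiltonians are in involution.

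## 4. The dynamical Yang–Baxter equation.

Let $z_1,z_2,z_3,\infty$ lie in four distinct orbits of $\Omega$. Put $r^{jk}=r(z_j,z_k)^{(jk)}$ and
$$L_j=\sum_{\gamma,i,\alpha}\frac{\gamma'(z_j)}{\gamma z_j-p_i}\,(A_\gamma^{-1}e^\alpha)^{(j)}\,\partial_{i,\alpha},$$
where $\partial_{i,\alpha}$ is the left invariant vector field of $e_\alpha$ on the $i$-th factor of $G^l$. Then, over $U$,
$$[r^{32},r^{21}]-[r^{23},r^{31}]+[r^{31},r^{21}]+L_3\,r^{21}-L_2\,r^{31}=0.\tag{11}$$
To see this, write $(z_1,z_2,z_3)=(u,w,z)$, and contract the second factor with $b$ and the third with $a$. The five terms become, in order,
$$-F_{w,\tilde b}(u),\quad F_{z,\tilde a}(u),\quad[F_{z,a}(u),F_{w,b}(u)],\quad\partial_{z,a}F_{w,b}(u),\quad-\partial_{w,b}F_{z,a}(u).$$
So (11) is Lemma 3 in tensor notation.

Equation (11) is the DYBE of [E, (9)], except that the arXiv version of [E] prints the second and fifth terms with plus signs. With the signs above, the left side is antisymmetric in the indices $2$ and $3$.
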